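\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}
\newtheorem{constr}[theo]{Construction}
\newtheorem{nota}[theo]{Notation}
\newtheorem{outl}[theo]{Outlook}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\tC}{\tilde{C}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Emb}{Emb}
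\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}

\title{Delooping vertical configuration spaces\\and spaces of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a geometric $d$-fold delooping of spaces of disjoint `clusters' in $\R^d$, where a cluster is a vertical finite set or an arbitrary closed submanifold. This identifies the stable homology of these spaces. We prove that the delooping is rationally a wedge of spheres whenever clusters have a base point or non-zero Euler characteristic, in every codimension, and we count the spheres for all vertical configuration spaces.

\medskip
\footnotesize\noindent\textbf{Key words.} Configuration spaces, links, iterated loop spaces, stable homology.\\
\textbf{2020 MSC.} Primary \texttt{55R80}; secondary \texttt{55P48}, \texttt{55P62}, \texttt{57R40}.
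\end{abstract}

\section{Introduction}

Let $\R^d=\R^p\times\R^q$ with $p\ge0$ and $q\ge1$. Following Bianchi and Kranhold \cite{BK}, a \emph{vertical cluster} of size $k$ is a $k$-element subset of some plane $\{x\}\times\R^q$, and $V^k_r(\R^{p,q})$ is the space of unordered collections of $r$ disjoint vertical clusters. More generally, we allow a \emph{cluster} to be a closed submanifold of $\R^d$, possibly with extra structure such as a parametrisation. A finite collection of disjoint clusters is a \emph{link}, and $L=\coprod_rL_r$ denotes a space of unordered links with $r$ clusters; see Definition~\ref{def:link}.

Placing links in disjoint cubes makes $L$ an $E_d$-algebra, so it has a $d$-fold delooping $B^dL$. If clusters are single points, then $B^dL\simeq S^d$ by a theorem of Segal \cite{Seg}. The usual proof magnifies a configuration until at most one point is visible. This fails for clusters, which can be large and entangled with each other. Three open problems lead to the space $B^dL$.
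\begin{enumerate}
\item The spaces $V^k_r(\R^{p,q})$ are homologically stable for $d\ge2$. The first problem in the Outlook of \cite{BK} is to describe their $d$-fold delooping geometrically for $q\ge2$, already for $p=0$.
\item Kranhold \cite[\S1]{Kra} asks whether the space $C^k(\R^d;X)$ of $k$-element clusters with labels in a path-connected space $X$ is a free $E_d$-algebra, as it is for $k=1$.
\item Palmer \cite{Pal} proves homological stability for moduli spaces of $r$ unlinked copies of a closed manifold $P$. He asks for the stable homology, notes that it is unknown unless $P$ is a point, and observes that the ordinary scanning map does not compute it in general \cite[\S1, vi--vii]{Pal}.
\end{enumerate}
Our starting point is that a cluster, although it has no single position, can be given a single velocity.

\begin{defi}\label{def:intro}
A \emph{flight} is a link $(e_1,\dots,e_r)$ together with \emph{velocities} $v_1,\dots,v_r\in\R^d$ such that the translates $e_i+tv_i$ are pairwise disjoint for every $t\ge0$. We write $\cB(L)$ for the space of unordered flights in which a cluster disappears when its velocity leaves the cube $(-1,1)^d$.
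\end{defi}

\paragraph{Results}
Our first result is a weak equivalence $B^dL\simeq\cB(L)$ for every space of links (Theorem~\ref{thm:deloop}). This solves the first problem for all $p$ and $q$, and identifies the integral stable homology in the third problem with that of $\Omega^d_0\cB(L)$ when the ambient manifold is $\R^d$. A relative version treats any ambient manifold with a cylindrical end (Theorem~\ref{thm:end}).

Our second result determines $\cB(L)$ rationally. Suppose that clusters are parametrised, or have non-zero Euler characteristic. Then $H_*(L;\Q)$ is a \emph{free} Poisson algebra and $\cB(L)$ is rationally a \emph{wedge of spheres} (Theorem~\ref{thm:unordered}). There is no condition on the codimension, and the clusters may be knotted and linked. The precise hypothesis is that the fundamental class of a cluster is non-zero in the total space of the universal family of clusters. For a connected space of clusters, this hypothesis is also necessary when $d$ is even. For ordered links it characterises freeness for all $d\ge2$ and over every field (Theorem~\ref{thm:ordered}).

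Finally, for vertical configuration spaces we count the spheres by a closed formula, and so obtain the rational stable homology for all $p$, $q$ and $k$ (Theorem~\ref{thm:count}). The second problem has a positive answer rationally, and a negative answer integrally for all $k,d\ge2$ (Proposition~\ref{prop:notfree}).

\paragraph{Outline}
Section~\ref{sec:prelim} defines spaces of links and recalls the bar construction. The delooping theorem is proved in Section~\ref{sec:flights} and the freeness theorems in Section~\ref{sec:free}. Section~\ref{sec:vertical} contains the calculations for vertical configuration spaces.

\section{Preliminaries}\label{sec:prelim}

This section sets up the spaces we study and states the results that we use without proof.

\begin{nota}
Put $\square=(-1,1)^d$. Let $\Aff$ be the group of maps $z\mapsto Dz+b$ of $\R^d$, with $D$ a diagonal matrix with positive diagonal entries. Clusters will live in $N\times\R^d$, where $N$ is a manifold on which $\Aff$ acts trivially. We say that a cluster \emph{lies in} $O\subseteq\R^d$ if it is contained in $N\times O$. \emph{In Sections~\ref{sec:free} and~\ref{sec:vertical}, $N$ is a point.} We write $\tC_I(\R^d)$ for the configuration space of points indexed by a finite set $I$.
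\end{nota}

\begin{defi}\label{def:link}
A \emph{shape} is a metrisable space $\cE$ with a continuous $\Aff$-action and a continuous equivariant map
\[\cE\to\coprod_P\Emb(P,N\times\R^d)/\Diff(P),\qquad e\mapsto|e|,\]
where $P$ ranges over non-empty closed manifolds. Points of $\cE$ are \emph{clusters}, and two clusters $e,e'$ are \emph{disjoint} if $|e|\cap|e'|=\varnothing$. We write $\lambda e+b$ for the image of $e$ under $z\mapsto\lambda z+b$.

A \emph{space of links} of shape $\cE$ consists of subspaces $\tL_I\subseteq\cE^I$, for finite sets $I$, whose points are called \emph{links}, such that:
\begin{itemize}
\item $\tL_I$ is a union of path components of the space of tuples of pairwise disjoint clusters, and $\tL_I=\cE^I$ if $\#I\le1$;
\item relabelling or forgetting clusters takes links to links;
\item a union of links which lie in disjoint open boxes is a link.
\end{itemize}
We put $L_r=\tL_{\{1,\dots,r\}}/\frS_r$ and $L=\coprod_{r\ge0}L_r$.
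\end{defi}

\begin{expl}
For any shape we may allow all tuples of disjoint clusters. For $\cE=V^k_1(\R^{p,q})$ this gives $L_r=V^k_r(\R^{p,q})$. For $\cE=\Emb(P,\R^d)$ it gives the space of all parametrised links whose components are copies of $P$.

Alternatively, let $G\subseteq\Diff(P)$ be an open subgroup, let $P\subseteq N\times\R^{d-1}$, and allow only the path components of $P\times\{1,\dots,r\}$ in $\Emb(\coprod_rP,N\times\R^d)/G\wr\frS_r$. These are the spaces of \emph{standard links} studied in \cite{Pal}.
\end{expl}

\begin{rem}[Little cubes and labels]
By rescaling compact families, one sees that the subspace of links lying in $\square$ is weakly equivalent to $L$. The little cubes operad $\cC_d$ acts on this subspace, and we use it in place of $L$ whenever the operad is involved.

For a well-based space $X$, let $L(X)$ be the quotient of $\coprod_r\tL_r\times_{\frS_r}X^r$ in which a cluster disappears when its label is the base point. This is again a $\cC_d$-algebra, and $L(S^0)=L$. For $k$-element subsets of $\R^d$ it is the space $C^k(\R^d;X)$ of \cite{Kra}.
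\end{rem}

\begin{defi}\label{def:grid}
Let $\m=(m_1,\dots,m_d)$ with $m_j\ge0$. A \emph{grid} $T\in\cG_\m$ consists of numbers $-1<t^j_0<\dots<t^j_{m_j}<1$ for $1\le j\le d$. Its \emph{walls} are the hyperplanes $\{z^j=t^j_a\}$, and its \emph{cells} are the $m_1\cdots m_d$ bounded components of the complement of the walls.

For a $\cC_d$-algebra $A$, let $B_\m A=\cG_\m\times A^{m_1\cdots m_d}$ be the space of grids with cells labelled by $A$. Face maps remove a wall: labels of cells that merge are multiplied, and labels of cells that become unbounded are dropped. The realisation $B^dA$ of this $d$-fold semi-simplicial space is the \emph{$d$-fold bar construction}. The simplices with $\m=(1,\dots,1)$ give a canonical map $\sigma\colon\Sigma^dA\to B^dA$.
\end{defi}

\begin{rem}[The bar construction]\label{rem:bar}
We use the following standard facts; see \cite{May,Seg,MS}, \cite[\S13]{GKRW} and \cite[\S\S5.2.3, 5.2.6]{Lur}, and \cite[Ch.~III]{CLM} for the last one.
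\begin{enumerate}
\item[\textbf{B1.}] $B^dA$ is $(d-1)$-connected, and the adjoint $A\to\Omega^dB^dA$ of $\sigma$ is a map of $E_d$-algebras up to homotopy. It is a weak equivalence if $A$ is path-connected. For $d\ge2$ it induces $H_*(A)[\pi_0(A)^{-1}]\cong H_*(\Omega^dB^dA)$.
\item[\textbf{B2.}] The bar construction is defined in the same way for augmented $E_d$-algebras in rational chain complexes. It preserves quasi-isomorphisms and commutes with singular chains. For the free algebra on $U$, the map $\sigma$ restricts to a quasi-isomorphism from the shift $U[d]$ to the reduced bar construction.
\item[\textbf{B3.}] The homology operad $\cP_d=H_*(\cC_d)$ is the associative operad for $d=1$, and the Poisson operad with bracket of degree $d-1$ for $d\ge2$. Over $\Q$, the free unital $\cP_d$-algebra on $U$ is additively $\Sym\big(\Lie(U[d-1])[1-d]\big)$, and it is the homology of the free $E_d$-algebra on $U$.
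\end{enumerate}
\end{rem}

\begin{rem}[Semi-simplicial spaces]\label{rem:flag}
Realisation preserves levelwise weak equivalences \cite[Thm.~2.2]{ERW}. We also need the following special case of \cite[Thm.~6.2]{GRW}. Let $K$ be a space, $J$ an open interval, and $K_0\subseteq J\times K$ an open subset whose fibre over each point of $K$ is cofinite in $J$. Let $K_m$ be the space of $(t_0<\dots<t_m;y)$ with all $(t_a,y)\in K_0$. Then $\|K_\bullet\|\to K$ is a weak equivalence. Indeed, $K_\bullet$ is a topological flag complex, its augmentation is surjective and has local sections, and any finite set of vertices in a fibre is joined to a larger one.
\end{rem}

\section{The space of flights}\label{sec:flights}

\subsection{Setting and results}

We fix a space of links $L$ and begin by making Definition~\ref{def:intro} precise.

\begin{constr}\label{con:B}
Let $F_r\subseteq(\tL_r\times(\R^d)^r)/\frS_r$ be the subspace of flights, and let $F_r^\partial\subseteq F_r$ be the closed subspace where some velocity lies outside $\square$. Let $\cB^{(0)}$ be a point. Obtain $\cB^{(r)}$ from $\cB^{(r-1)}$ by attaching $F_r$ along the map $F_r^\partial\to\cB^{(r-1)}$ that deletes all clusters with velocity outside $\square$. This map is continuous on each of the closed sets $\{v_i\notin\square\}$ of ordered flights, hence continuous. The colimit $\cB=\cB(L)$ is a quotient of $\coprod_rF_r$. Its points are the flights with all velocities in $\square$.

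Giving all clusters of a link the same velocity $v$ defines a map
\[\mathrm{scan}\colon\Sigma^dL=L\wedge(\overline\square/\partial\overline\square)\to\cB.\]
\end{constr}

\begin{theo}\label{thm:deloop}
For every $d\ge1$ and every space of links $L$, there is a weak equivalence $B^dL\simeq\cB(L)$. It takes $\sigma$ to $\mathrm{scan}$, up to the reflection $v\mapsto-v$.
\end{theo}

\begin{cor}\label{cor:stable}
If $d\ge2$ and all $L_r$ are path-connected, then $\mathrm{scan}$ induces an isomorphism $\operatorname{colim}_rH_*(L_r;\Z)\cong H_*(\Omega^d_0\cB(L);\Z)$. In particular,
\[H_m(L_r;\Z)\cong H_m(\Omega^d_0\cB(L);\Z)\qquad\text{for }m\le\tfrac r2\]
if $L_r=V^k_r(\R^{p,q})$, and also for standard links in $\R^d$ with $\dim P\le\frac{d-3}2$.
\end{cor}
\begin{proof}
The first claim follows from Theorem~\ref{thm:deloop} and B1. The range is that of the stability theorems \cite[Thm.~4.3]{BK} and \cite[\S1]{Pal}.
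\end{proof}

The closest earlier results are the following.
\begin{itemize}
\item For single points, the delooping is due to Segal \cite{Seg}, and the stable homology in general manifolds to McDuff \cite{McD}.
\item Kranhold \cite[Thm.~B]{Kra} describes the first $p$ deloopings of vertical configuration spaces. For $q=1$ he also describes the last one \cite[Thm.~A]{Kra}.
\item Stability is known in further cases by work of Kupers \cite{Kup} and Gu\`es \cite{Gue}. Corollary~\ref{cor:stable} identifies the limit in these cases too, when the ambient manifold is $\R^d$.
\end{itemize}
Resolving a space by systems of walls, as we do next, is a standard device; we follow \cite{GRW} and \cite[\S13]{GKRW}. Here the walls separate velocities instead of positions.

\subsection{Grids and the proof of Theorem~\ref{thm:deloop}}

\begin{rem}\label{rem:moves}
The following operations turn flights into flights.
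\begin{enumerate}
\item[\textbf{M1.}] Applying one $g\in\Aff$ to all clusters and all velocities. Indeed, if $g(z)=Dz+b$, then $g(e)+t\,g(v)=D(e+tv)+(1+t)b$.
\item[\textbf{M2.}] Replacing every $v_i$ by $\lambda v_i+c$, for fixed $\lambda\ge0$ and $c\in\R^d$.
\item[\textbf{M3.}] Replacing every $e_i$ by $(1-s)e_i+sv_i$, for fixed $0\le s<1$. Indeed, $(1-s)e_i+sv_i+tv_i=(1-s)\big(e_i+\tfrac{s+t}{1-s}v_i\big)$.
\item[\textbf{M4.}] Taking the union of several flights, each of which has its clusters and its velocities in one of several disjoint open boxes. Indeed, $e+tv$ is a rescaling of $(1-s)e+sv$ with $s=\frac t{1+t}$, and boxes are convex.
\end{enumerate}
\end{rem}

\begin{constr}
We define four $d$-fold semi-simplicial spaces.
\begin{itemize}
\item $B_\m$ is the space of pairs of a grid $T\in\cG_\m$ and a link each of whose clusters lies in a cell of $T$. Rescaling the cells identifies $B_\bullet$ with $B_\bullet L$.
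\item $Y_\m\subseteq\cG_\m\times\coprod_rF_r$ consists of the pairs in which each velocity lies in a cell.
\item $Y'_\m\subseteq Y_\m$ consists of the pairs in which each cluster lies in the same cell as its velocity.
\item Let $F_{r,\m}\subseteq\cG_\m\times F_r$ and $F^\partial_{r,\m}\subseteq\cG_\m\times F^\partial_r$ be the open subsets where no velocity lies on a wall. Then $\cB_\m$ is built from these spaces as in Construction~\ref{con:B}, with stages $\cB^{(r)}_\m$. Its points are the pairs of a grid and a point of $\cB$ with no velocity on a wall.
\end{itemize}
Face maps remove a wall. In $B_\bullet$ they also delete the clusters that no longer lie in a cell, and in $Y_\bullet$ and $Y'_\bullet$ those whose velocity no longer does. We have maps
\begin{equation}\label{eq:zigzag}
B_\bullet\xleftarrow{\ \alpha\ }Y'_\bullet\xrightarrow{\ \beta\ }Y_\bullet\xleftarrow{\ \rho\ }\cB_\bullet\xrightarrow{\ \gamma\ }\cB.
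\end{equation}
Here $\alpha$ forgets the velocities, $\beta$ is the inclusion, and the augmentation $\gamma$ forgets the grid. The map $\rho$ deletes all clusters whose velocity lies in no cell. It is continuous because membership of a velocity in a cell is locally constant on $F_{r,\m}$.
\end{constr}

The theorem rests on three lemmata, which we prove in Subsection~\ref{sub:lemmata}.

\begin{lem}\label{lem:alpha}
The maps $\alpha$ and $\beta$ are levelwise weak equivalences.
\end{lem}
\begin{lem}\label{lem:rho}
The map $\rho$ is a levelwise weak equivalence.
\end{lem}
\begin{lem}\label{lem:gamma}
The map $\|\cB_\bullet\|\to\cB$ induced by $\gamma$ is a weak equivalence.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:deloop}]
By the lemmata, the realisation of \eqref{eq:zigzag} is a zigzag of weak equivalences between $B^dL$ and $\cB$. It remains to compare $\sigma$ with $\mathrm{scan}$. In each realisation the empty links form a contractible subspace, which serves as base point.

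Let $T_0$ be the grid with walls at $\pm\frac12$ in each direction. Let $\lambda\colon[-1,1]\to[0,1]$ equal $1$ on $[-1,-\frac14]$, equal $0$ on $[\frac14,1]$, and be linear in between. Lift $\mathrm{scan}(Z,v)$ to $\|\cB_\bullet\|$ by giving the upper and lower walls of $T_0$ in direction $j$ the barycentric weights $\lambda(v^j)$ and $1-\lambda(v^j)$. This is well defined and continuous, since a wall has weight $0$ whenever $v$ is near it.

The image of this lift under $\rho$ is empty for $v\notin(-\frac14,\frac14)^d$. On $[-\frac14,\frac14]^d$ it is given by the family $(T_0;Z,v)$ in $Y_{(1,\dots,1)}$. Scaling $v$ to $0$ and $Z$ to $\frac12Z$ deforms this family into $Y'_{(1,\dots,1)}$, where $\alpha$ takes it to the family that defines $\sigma$. The reflection appears because $\lambda$ is decreasing.
\end{proof}

\subsection{Proofs of the three lemmata}\label{sub:lemmata}

\begin{proof}[Proof of Lemma~\ref{lem:alpha}]
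Giving each cluster the centre $c$ of its cell as velocity defines a section of $\alpha$, by M4. The homotopy which replaces each velocity $v$ by $c+\lambda(v-c)$, with $\lambda$ running from $1$ to $0$, stays in $Y'_\m$ by M2 and M4. It deforms $Y'_\m$ onto the image of the section, so $\alpha$ is a homotopy equivalence.

For $\beta$, let $h_s\colon Y_\m\to Y_\m$ be the operation M3. It preserves $Y'_\m$, since cells are convex. The open sets $h_s^{-1}(Y'_\m)$ increase with $s$. They exhaust $Y_\m$, because the compact set $(1-s)|e_i|+sv_i$ lies in the cell of $v_i$ for $s$ close to $1$. Hence every map $(D^n,S^{n-1})\to(Y_\m,Y'_\m)$ is homotopic, as a map of pairs, to a map into $Y'_\m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
The inclusion $Y_\m\to\cB_\m$ is a section of $\rho$, so we may regard $Y_\m$ as a subspace of $\cB_\m$. It suffices to show that this inclusion is a weak equivalence.

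For a grid $T$ and $\varepsilon>0$ put $R_T^\varepsilon=\prod_j[t^j_0-\varepsilon,t^j_{m_j}+\varepsilon]$. Let $O_\varepsilon\subseteq\cB_\m$ be the set on which $R^\varepsilon_T\subseteq\square$ and every velocity in $R_T^\varepsilon$ lies in a cell. The preimage of $O_\varepsilon$ in $F_{r,\m}$ is described by the same two conditions, so $O_\varepsilon$ is open. These sets increase as $\varepsilon\to0$. They exhaust $\cB_\m$, since a velocity which lies neither on a wall nor in a cell lies outside $\prod_j[t^j_0,t^j_{m_j}]$. Thus every map from a disc to $\cB_\m$ lands in some $O_\varepsilon$.

For $0\le s\le1$ let $g_{T,s}\in\Aff$ be the map that takes the box $(1-s)\overline\square+sR_T^\varepsilon$ onto $\overline\square$. Apply $g_{T,s}$ simultaneously to the grid, the clusters and the velocities. The grid remains a grid, velocities stay off the walls, and flights go to flights by M1. A velocity outside $\square$ stays outside $\square$, because $g_{T,s}^{-1}(\square)\subseteq\square$. So the construction descends to a homotopy $O_\varepsilon\times[0,1]\to\cB_\m$, which starts at the inclusion and keeps points of $Y_\m$ in $Y_\m$.

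At $s=1$, the surviving clusters are those whose original velocity was in the interior of $R^\varepsilon_T$, hence in a cell. So the homotopy ends in $Y_\m$, and all relative homotopy groups of $(\cB_\m,Y_\m)$ vanish.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gamma}]
A flight has finitely many velocities, and the conditions on walls in different directions are independent. Applying Remark~\ref{rem:flag} to one direction at a time shows that
\[\|F_{r,\bullet}\|\to F_r\qquad\text{and}\qquad\|F^\partial_{r,\bullet}\|\to F^\partial_r\]
are weak equivalences.

Next we check that $F^\partial_{r,\m}\subseteq F_{r,\m}$ is a cofibration. Put $\nu=\max_i\|v_i\|_\infty$ and $\tau=\max_{j,a}|t^j_a|<1$. Then $F^\partial_{r,\m}$ is the zero set of the function $\varphi=\max\big(0,\frac{1-\nu}{1-\tau}\big)$, and $\{\varphi<1\}=\{\nu>\tau\}$. On this neighbourhood, multiply the grid and all velocities by a factor growing from $1$ to $\max(1,1/\nu)$. The grid stays in $\square$ because $\tau<\nu$, and flights stay flights by M2. This deforms the neighbourhood onto $F^\partial_{r,\m}$, relative to that subspace. The same argument with $\tau=0$ shows that $F_r^\partial\subseteq F_r$ is a cofibration.

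Therefore $\cB^{(r)}$ is the homotopy pushout of $\cB^{(r-1)}\leftarrow F^\partial_r\to F_r$, and $\cB$ is the homotopy colimit of the $\cB^{(r)}$. The same holds levelwise for $\cB_\bullet$, and hence after realisation. By induction $\|\cB^{(r)}_\bullet\|\to\cB^{(r)}$ is a weak equivalence for all $r$, and the lemma follows.
\end{proof}

\subsection{Ambient manifolds with a cylindrical end}

Let $W=W_0\cup_N(N\times[0,\infty))$ be a connected manifold, where $N=\partial W_0$ is connected. Fix a closed submanifold $P\subseteq N$ and an open subgroup $G\subseteq\Diff(P)$. Let $L_r(W)$ be the space of standard links in $W$, that is, the path component of $P\times\{1,\dots,r\}$ in $\Emb(\coprod_rP,W)/G\wr\frS_r$. Let $A$ be the space of standard links in $N\times\R$. It is a space of links with $d=1$; in this subsection we reparametrise so that $\square=(0,1)$.

\begin{defi}
A \emph{flight in $W$} is a standard link in $W$ with velocities $v_i\ge0$, subject to two conditions:
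\begin{itemize}
\item the clusters with $v_i>0$ lie in $N\times[0,\infty)$ and form a point of $A$;
\item the clusters $e_i+tv_i$ are pairwise disjoint for all $t\ge0$.
\end{itemize}
Let $\cB(W)$ be the space of such flights in which a cluster disappears when its velocity reaches $1$, topologised as in Construction~\ref{con:B}. Let $\partial\colon\cB(W)\to\cB(A)$ delete the clusters of velocity $0$.
\end{defi}

The map $\partial$ is continuous. To see this, cover the ordered flights by the finitely many closed sets on which the clusters indexed by a given subset lie in $N\times[0,\infty)$ and form a point of $A$, while all others have velocity $0$.

\begin{theo}\label{thm:end}
Let $\dim P\le\frac12(\dim W-3)$, and let $\Phi_0$ be a path component of the homotopy fibre of $\partial$. Then $H_m(L_r(W);\Z)\cong H_m(\Phi_0;\Z)$ for $m\le\frac r2$.
\end{theo}
\begin{proof}
Extend the vector field $z\,\partial_z$ on $N\times[0,\infty)$ to a complete vector field on $W$. Its flow is an action of $\R_{>0}$ on $W$ which extends the dilations of the end and preserves $W_0$. Let $h\colon W\to[0,\infty)$ be the coordinate $z$ on the end and $0$ on $W_0$; a cluster \emph{lies in} $O\subseteq[0,\infty)$ if it is contained in $h^{-1}(O)$. Interpreting $(1-s)e+sv$ as the dilation of $e+\frac s{1-s}v$ by $1-s$, the operation M3 is defined for flights in $W$. So are M1 for dilations, M2 with $c=0$, and M4 for disjoint intervals.

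For a grid $0<t_0<\dots<t_m<1$, count $[0,t_0)$ as an additional cell with centre $0$. Define $B_\bullet(W)$, $Y'_\bullet(W)$, $Y_\bullet(W)$ and $\cB_\bullet(W)$ as before, where in $B_\bullet(W)$ the clusters in the first cell form a standard link in $W$ and the others form a point of $A$. The proofs of Lemmata~\ref{lem:alpha} and~\ref{lem:gamma} use only the operations just listed, and M2 inside the cells $(t_{a-1},t_a)$, so they apply unchanged. The proof of Lemma~\ref{lem:rho} applies with $R^\varepsilon_T=[0,t_m+\varepsilon]$, since then $g_{T,s}$ is a dilation.

There is a map from the resulting zigzag to the zigzag \eqref{eq:zigzag} for $A$. It deletes the contents of the first cell on $B_\bullet$, $Y'_\bullet$ and $Y_\bullet$, and the clusters of velocity $0$ on $\cB_\bullet$ and $\cB$. Replace $A$ by an equivalent monoid and $M=\coprod_rL_r(W)$ by an equivalent right $A$-space. We have then identified $\partial$ with the right vertical map in the following square of two-sided bar constructions:
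\[\begin{array}{ccc}
B(M,A,A_\infty)&\longrightarrow&B(M,A,*)\\
\downarrow&&\downarrow\\
B(*,A,A_\infty)&\longrightarrow&B(*,A,*).
\end{array}\]
Here $A_\infty$ is the telescope of right multiplication on $A$ by a single cluster $x$.

Left multiplication by $x$ is the stabilisation map for the other end of $N\times\R$. By \cite[\S1]{Pal} it is a homology isomorphism in a range tending to infinity. As $\pi_0A$ is generated by $x$, the monoid $A$ acts on $A_\infty$ by homology equivalences. By the group completion theorem (\cite{MS}, \cite[\S6]{ERW}), $A_\infty$ maps by a homology equivalence to each homotopy fibre of each horizontal map.

The lower left corner is contractible, so the upper left corner maps by a homology equivalence to the homotopy fibre of $\partial$. That corner is the telescope of the stabilisation maps of $M$. Palmer's stability theorem for $W$ now gives the range.
\end{proof}

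\section{Freeness}\label{sec:free}

\subsection{Setting and results}

From now on $N$ is a point. We fix a space of links $L$ of shape $\cE$ and a field $\K$ of coefficients.

\begin{defi}
Let $\cE_*=\{(e,y);\,y\in|e|\}\subseteq\cE\times\R^d$. This is a smooth bundle of closed manifolds over $\cE$; let $\K^w$ be the orientation system of its vertical tangent bundle. We call $\cE$ \emph{anchored over $\K$} if, for every $e\in\cE$, the fundamental class of the fibre $|e|$ has non-zero image in $H_*(\cE_*;\K^w)$.
\end{defi}

\begin{expl}\label{ex:anchored}
A shape is anchored in each of the following cases.
\begin{itemize}
\item All Euler characteristics $\chi(|e|)$ are non-zero in $\K$. The fundamental class is then detected by the twisted Euler class of the vertical tangent bundle. Over $\Q$ this includes all finite clusters.
\item The bundle $\cE_*\to\cE$ has a section, as it does for parametrised submanifolds. The Thom class of the section detects the fundamental class.
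\end{itemize}
On the other hand, unparametrised unknotted $n$-spheres with $n$ odd and $n\le d-2$ are not anchored over $\Q$. Over the family of equators in $S^{n+1}\subseteq\R^d$, the bundle $\cE_*$ is the unit tangent bundle of $S^{n+1}$, in which the class of the fibre has order $2$.
\end{expl}

\begin{constr}
For a non-empty finite set $I$ put $H(I)=H_*(\tL_I;\K)$. For a partition $\pi$ of $I$ into non-empty blocks, the operad action gives a map
\[\mu_\pi\colon\cC_d(\pi)\times\prod_{J\in\pi}\tL_J\to\tL_I.\]
Let $D(I)\subseteq H(I)$ be spanned by the images of the maps $(\mu_\pi)_*$ for which $\pi$ has at least two blocks. Choose graded complements $U(I)$ of $D(I)$, and let $\mathrm{pr}\colon H(I)\to U(I)$ be the projection with kernel $D(I)$. The maps $(\mu_\pi)_*$ assemble into
\[\Theta_I\colon\bigoplus_\pi\cP_d(\pi)\otimes\bigotimes_{J\in\pi}U(J)\to H(I).\]
If $\K=\Q$, we choose the complements compatibly with all bijections of finite sets, which is possible by Maschke's theorem. We then write $U(r)=U(\{1,\dots,r\})$.
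\end{constr}

\begin{theo}\label{thm:ordered}
If $\cE$ is anchored over $\K$, then $\Theta_I$ is an isomorphism for every $I$. Conversely, if $d\ge2$ and $\cE$ is path-connected but not anchored over $\K$, then $\Theta_{\{1,2\}}$ is not injective.
\end{theo}

We say that a simply connected space is \emph{rationally a wedge of spheres} if it receives a rational homology equivalence from a wedge of spheres.

\begin{theo}\label{thm:unordered}
Let $\K=\Q$ and $U=\bigoplus_{r\ge1}U(r)_{\frS_r}$.
\begin{enumerate}
\item If $d\ge2$ and $\cE$ is anchored, then $H_*(L;\Q)$ is the free $\cP_d$-algebra on $U$, and the rational chains of $L$ form a free $E_d$-algebra. Moreover, $\cB(L)$ is rationally a wedge of spheres, with one sphere $S^{n+d}$ for each element of a basis of the degree $n$ part of $U$.
\item If $\cE$ is anchored and $X$ is path-connected, then $L(X)$ is rationally equivalent, as an $E_d$-algebra, to the free $E_d$-algebra on a wedge of spheres.
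\item If $d$ is even and $\cE$ is path-connected but not anchored, then $\cB(L)$ is not rationally a wedge of spheres.
\end{enumerate}
\end{theo}

For example, let $d$ be even and $n\le d-2$. Then the delooping of the space of unlinks of unparametrised $n$-spheres in $\R^d$ is rationally a wedge of spheres if and only if $n$ is even.

These theorems have the following precursors.
\begin{itemize}
\item For $d=1$, Kranhold \cite[Thm.~A]{Kra} proves that $C^k(\R;X)$ is a free $E_1$-algebra for path-connected $X$.
\item Aguiar and Mahajan \cite{AM} and Livernet \cite{Liv} prove freeness theorems for associative algebras built from species with a compatible coproduct. Forgetting clusters plays the role of that coproduct here.
\item Budney \cite{Bud} proves that the space of long knots in $\R^3$ is a free $E_2$-algebra. That result concerns connected sum and uses three-dimensional topology.
\item Gu\`es \cite{Gue} and Buryak \cite{Bur} use the maps which forget and add components to prove representation stability for spaces of links.
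\end{itemize}

\subsection{Transfers and the proof of Theorem~\ref{thm:ordered}}

The idea is to recover the position of a sublink from a point on one of its clusters. Such a point need not exist continuously, but it exists homologically, by a variant of the transfer of Becker and Gottlieb \cite{BG}.

\begin{lem}\label{lem:transfer}
Let $\cE$ be anchored and $s\ge1$. For a space $K$ over $\cE^s$, let $f\colon K_*\to K$ be the pullback of $\cE_*^s\to\cE^s$. There are homomorphisms $\tau\colon H_*(K)\to H_*(K_*)$, natural for maps over $\cE^s$, such that $f_*\circ\tau=\mathrm{id}$.
\end{lem}
\begin{proof}
By composing, we reduce to $s=1$, and we may treat each path component of $\cE$ separately. Let $n$ be the dimension of the fibre. As $\K$ is a field, some class $\theta\in H^n(\cE_*;\K^w)$ evaluates to $1$ on the fundamental class of the fibre. The bundle $f$ has an Umkehr map $f^!\colon H_m(K)\to H_{m+n}(K_*;\K^w)$, which is natural under pullback. The projection formula gives $f_*(\theta\frown f^!y)=\pm y$, with a sign depending only on $m$ and $n$. Put $\tau(y)=\pm\,\theta\frown f^!y$.
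\end{proof}

\begin{constr}
Assume that $\cE$ is anchored, and let $\pi$ be a partition of $I$. Choose an element $i_J$ in each block $J$, and regard $\tL_I$ as a space over $\cE^\pi$ by remembering the clusters $e_{i_J}$. A point of $(\tL_I)_*$ is a link together with points $y_J\in|e_{i_J}|$. These points are distinct, because the clusters are disjoint. Recording them, and the sublinks indexed by the blocks, gives a map
\[\kappa\colon(\tL_I)_*\to\tC_\pi(\R^d)\times\prod_{J\in\pi}\tL_J.\]
We identify $H_*(\tC_\pi(\R^d))$ with $\cP_d(\pi)$ by taking centres of cubes, and define
\[\Psi_\pi=\Big(\mathrm{id}\otimes\bigotimes_J\mathrm{pr}\Big)\circ\kappa_*\circ\tau\colon\ H(I)\to\cP_d(\pi)\otimes\bigotimes_{J\in\pi}U(J).\]
\end{constr}

\begin{lem}\label{lem:triangular}
We have $\Psi_\pi\circ(\mu_\pi)_*=\mathrm{id}\otimes\bigotimes_J\mathrm{pr}$. If some block of $\pi$ meets at least two blocks of a partition $\pi'$, then $\Psi_\pi\circ(\mu_{\pi'})_*=0$.
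\end{lem}
\begin{proof}
Let $\pi'$ be any partition and $K$ the source of $\mu_{\pi'}$. Let $\kappa'$ be the composite of $K_*\to(\tL_I)_*$ with $\kappa$. Naturality of the transfer gives $\kappa_*\circ\tau\circ(\mu_{\pi'})_*=\kappa'_*\circ\tau$.

Suppose that $\pi'=\pi$. Then $y_J$ lies in the $J$th little cube, and we can move it linearly to the centre of that cube. The $J$th sublink is the $J$th input rescaled into that cube, and the rescaling can be undone by a homotopy. So $\kappa'$ is homotopic to $f\colon K_*\to K$ followed by the map which takes centres of cubes. The first claim follows from $f_*\circ\tau=\mathrm{id}$.

Now suppose that the block $J\in\pi$ meets at least two blocks of $\pi'$, and let $\pi''$ be the partition of $J$ induced by $\pi'$. The $\tL_J$-coordinate of $\kappa'$ factors through $\mu_{\pi''}$: first forget the clusters outside $J$, and the cubes which become empty. By the K\"unneth theorem, $\kappa'_*$ takes values in the subspace whose $J$th tensor factor is $D(J)$. This subspace is killed by $\mathrm{pr}$.
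\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
The map $\Theta_I$ is always surjective. This follows by induction on $\#I$ from $H(I)=U(I)\oplus D(I)$ and the associativity of the operad action.

Let $\cE$ be anchored, and suppose that $\sum_\pi y_\pi$ is a non-zero element of the kernel. Among the partitions with $y_\pi\ne0$, choose $\pi$ with the fewest blocks. If $\pi'\ne\pi$ and $y_{\pi'}\ne0$, then $\pi'$ is not a coarsening of $\pi$, so some block of $\pi$ meets two blocks of $\pi'$. Applying $\Psi_\pi$ and Lemma~\ref{lem:triangular} gives $y_\pi=0$, a contradiction.

For the converse, fix $e\in\cE$, with class $x\in H_0(\cE)$, and let $n=\dim|e|$. Put $O=(\cE\times\R^d)\smallsetminus\cE_*$. The normal bundle of $\cE_*$ in $\cE\times\R^d$ has orientation system $\K^w$. Excision and the Thom isomorphism, applied over finite complexes mapping to $\cE$, give
\[H_d(\cE\times\R^d,O)\cong H_n(\cE_*;\K^w).\]
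This takes the class of a large ball in $\{e\}\times\R^d$ to the fundamental class of $|e|$, up to sign. By assumption that class vanishes, so the boundary sphere $S$ of the ball is null-homologous in $O$. As $S$ is connected, it is null-homologous in a finite connected complex $K\supseteq S$ mapping to $O$.

By compactness there is $\delta>0$ such that $\delta e+y$ is disjoint from $e'$ for all $(e',y)$ in the image of $K$. The assignment $(e',y)\mapsto(e',\delta e+y)$ maps $K$ to the space of disjoint pairs. On $S$ the two clusters lie in disjoint boxes, and $K$ is connected, so this map lands in $\tL_{\{1,2\}}$. It takes $[S]$ to $\pm\Theta_{\{1,2\}}(b\otimes x\otimes x)$, where $b$ generates $H_{d-1}(\cC_d(2))$. Hence
\begin{equation}\label{eq:vanish}
\Theta_{\{1,2\}}(b\otimes x\otimes x)=0.\qedhere
\end{equation}
\end{proof}

\subsection{Unordered links and the proof of Theorem~\ref{thm:unordered}}

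In this subsection homology has rational coefficients.

\begin{lem}\label{lem:labels}
Let $\cE$ be anchored and $X$ well-based. Then
\[H_*(L(X))\cong\bigoplus_{r\ge0}H_*(\tL_r)\otimes_{\frS_r}\tilde H_*(X)^{\otimes r},\]
and this is the free $\cP_d$-algebra on $\bigoplus_{r\ge1}U(r)\otimes_{\frS_r}\tilde H_*(X)^{\otimes r}$.
\end{lem}
\begin{proof}
Regard $\tilde H_*(X)$ as the kernel of the augmentation of $H_*(X)$. The map of $\cC_d$-algebras $\coprod_r\tL_r\times_{\frS_r}X^r\to L(X)$ then induces a map of $\cP_d$-algebras from the right hand side to the left hand side.

Filter $L(X)$ by the number of clusters. The filtration quotients are $(\tL_r)_+\wedge_{\frS_r}X^{\wedge r}$, and the $r$th summand maps isomorphically onto the reduced homology of the $r$th quotient. So our map is an isomorphism, by induction and the five lemma.

By Theorem~\ref{thm:ordered} and the equivariant choice of complements, $H$ is the composition product $\cP_d\circ U$ of symmetric sequences. Evaluating both on $\tilde H_*(X)$ gives the last claim.
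\end{proof}

\begin{lem}\label{lem:wedge}
Let $A$ be a $\cC_d$-algebra whose homology is the free $\cP_d$-algebra on a graded subspace $U$. Suppose that $d\ge2$ or that $A$ is path-connected. Then $C_*(A;\Q)$ is a free $E_d$-algebra, and $B^dA$ is rationally a wedge of spheres with reduced homology $U[d]$.
\end{lem}
\begin{proof}
Subtracting multiples of the unit from generators of degree $0$ is an automorphism of the free algebra. So we may assume that $U$ lies in the kernel of the augmentation. Choosing representing cycles gives a map of augmented $E_d$-algebras from the free algebra on $U$ to $C_*(A;\Q)$. It is a quasi-isomorphism by B3.

By B2, the map $\sigma\colon\Sigma^dA\to B^dA$ takes $U[d]$ isomorphically onto $\tilde H_*(B^dA)$. Both spaces are simply connected. The rational Hurewicz map of a simply connected suspension is surjective, so the same is true for $B^dA$. Maps from spheres which represent a basis of $\tilde H_*(B^dA)$ give the required equivalence.
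\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unordered}]
Part 1 follows from Lemma~\ref{lem:labels} with $X=S^0$, Lemma~\ref{lem:wedge} and Theorem~\ref{thm:deloop}.

In part 2, the two lemmata give a rational equivalence $\Sigma^dS\to B^dL(X)$, with $S$ a wedge of spheres of positive dimension. Its $d$-fold looping is a rational equivalence $\Omega^d\Sigma^dS\to\Omega^dB^dL(X)\simeq L(X)$, and the source is the free $E_d$-algebra on $S$.

In part 3, let $x\in H_0(L_1)$ be the class of a point. Equation \eqref{eq:vanish} gives $[x,x]=0$ in $H_{d-1}(L)$. By B1, $\pi_d(\cB)$ is the group completion of $\pi_0L$, and counting clusters gives a homomorphism $\pi_d(\cB)\to\Z$ with $x\mapsto1$. So the corresponding map $S^d\to\cB$ is non-zero in rational homology.

If $\cB$ were rationally a wedge of spheres, this map would have a rational retraction. Then $\Omega^dS^d\to\Omega^d\cB$ would be injective on the rational homology of each component. For even $d$, however, the generator of $\pi_0(\Omega^dS^d)$ has non-zero bracket with itself in rational homology, by B1 and B3. This bracket maps to $[x,x]=0$, a contradiction.
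\end{proof}

\section{Vertical configuration spaces}\label{sec:vertical}

\subsection{Counting the spheres}

We fix $k\ge1$ and $(p,q)\ne(0,1)$, and put $V=\coprod_rV^k_r(\R^{p,q})$.

\begin{nota}
For $g\in\frS_n$ with $c_j$ cycles of length $j$, put
\[\chi_g(t)=\prod_{j\ge1}\ \prod_{a=0}^{c_j-1}\Big(\sum_{i\mid j}\mu(j/i)\,t^{(j-i)(q-1)}+(-1)^{q-1}ja\,t^{j(q-1)}\Big),\]
where $\mu$ is the M\"obius function. For $g\in\frS_k\wr\frS_r\subseteq\frS_{kr}$, let $\bar g$ be its image in $\frS_r$, and put
\[h(x,t)=\sum_{r\ge0}\frac{x^r(-t)^{pr}}{r!\,(k!)^r}\sum_{g\in\frS_k\wr\frS_r}\operatorname{sg}(\bar g)^p\,\chi_g(t).\]
For $f\in x\,\Z[t^{\pm1}][[x]]$ let $\Exp(f)=\exp\sum_{j\ge1}f(x^j,t^j)/j$, and let $\Log$ be the inverse of $\Exp$. With $\epsilon=(-t)^{q-1}$, define integers $u_{w,n}$ by
\begin{equation}\label{eq:count}
\sum_{w,n}(-1)^nu_{w,n}\,x^wt^n=\epsilon^{-1}\big(1-\Exp(-\epsilon\Log h)\big).
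\end{equation}
As in \cite[\S4.3]{BK}, let $\mathbb E_w$ be the set of partitions of $\{1,\dots,wk\}$ into blocks of size $k$ such that no non-empty proper initial segment is a union of blocks.
\end{nota}

\begin{theo}\label{thm:count}
The integers $u_{w,n}$ are non-negative. Let $U$ be a bigraded vector space of dimension $u_{w,n}$ in weight $w$ and degree $n$.
\begin{enumerate}
\item The space $\cB(V)$ is rationally the wedge of $u_{w,n}$ copies of $S^{n+q}$, for all $w$ and $n$.
\item In degrees at most $\frac r2$, the homology $H_*(V^k_r(\R^{p,q});\Q)$ is the free graded commutative algebra on the positive degree part of $\Lie(U[q-1])[1-d]$.
\item If $q$ is odd, then $\sum_nu_{w,n}=\#\mathbb E_w$.
\end{enumerate}
\end{theo}
\begin{proof}
Put $A=C^k(\R^q;S^p)$. By \cite[Thm.~B]{Kra} there is an equivalence of $E_q$-algebras $B^pV\simeq A$; for $p=0$ we simply have $V=A$. Hence $\cB(V)\simeq B^qA$. By Example~\ref{ex:anchored} and Lemma~\ref{lem:labels},
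\begin{equation}\label{eq:HA}
H_*(A;\Q)\cong\bigoplus_r\Big(H_*(\tC_{kr}(\R^q);\Q)\otimes\tilde H_*(S^p;\Q)^{\otimes r}\Big)_{\frS_k\wr\frS_r}
\end{equation}
is a free $\cP_q$-algebra on a space $U'$ graded by weight $r$ and by degree. Since $q\ge2$ or $p\ge1$, Lemma~\ref{lem:wedge} applies. For part 1 it remains to show that $U'$ has the dimensions $u_{w,n}$.

For a bigraded space $E$ write $[E]=\sum(-1)^n\dim E_{w,n}\,x^wt^n$. Then $[\Sym E]=\Exp[E]$, and the Poincar\'e--Birkhoff--Witt theorem gives $\Exp[\Lie E]=(1-[E])^{-1}$. By B3,
\begin{equation}\label{eq:PBW}
[H_*(A;\Q)]=\Exp\Big(\epsilon^{-1}\Log\big((1-\epsilon[U'])^{-1}\big)\Big).
\end{equation}
The same identity, applied to symmetric functions, shows that the cycle index of $n\mapsto H_*(\tC_n(\R^q);\Q)$ is
\[\prod_{j\ge1}(1-\epsilon_jp_j)^{-M_j},\qquad\epsilon_j=(-1)^{q-1}t^{j(q-1)},\quad M_j=\frac1j\sum_{i\mid j}\mu(j/i)\,\epsilon_i^{-1},\]
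where the $p_j$ are the power sums. Extracting coefficients gives the known formula $\sum_m(-t)^m\operatorname{tr}(g\mid H_m)=\chi_g(t)$, compare \cite{Leh}. Averaging over $\frS_k\wr\frS_r$ in \eqref{eq:HA} yields $[H_*(A;\Q)]=h$. Solving \eqref{eq:PBW} for $[U']$ now gives \eqref{eq:count}, so $U'\cong U$.

By part 1, the rational homotopy Lie algebra of $\Omega\cB(V)$ is free on $U[q-1]$. The rational homology of the connected loop space $\Omega^d_0\cB(V)$ is the free graded commutative algebra on its rational homotopy groups. So part 2 follows from Corollary~\ref{cor:stable}.

If $q$ is odd, then the shifts in B3 are even. Hence the free $\cP_q$-algebra on $U$ has the same dimension in each weight as the tensor algebra on $U$, and $H_*(\tC_n(\R^q);\Q)$ is the regular representation of $\frS_n$. The weight $r$ part of \eqref{eq:HA} therefore has dimension $(kr)!/(r!\,(k!)^r)$, the number of partitions of $\{1,\dots,kr\}$ into blocks of size $k$. Each such partition is uniquely a concatenation of elements of the sets $\mathbb E_w$. Thus
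\[\Big(1-\sum_{w,n}u_{w,n}x^w\Big)^{-1}=\Big(1-\sum_w\#\mathbb E_w\,x^w\Big)^{-1},\]
which proves part 3.
\end{proof}

So the partitions in $\mathbb E_w$, which describe how clusters can be entangled on a line, count the spheres for every odd $q$.

\begin{expl}
Let $k=2$ and $(p,q)=(0,2)$. Then $V^2_r(\R^{0,2})$ is a classifying space for the group of braids on $2r$ strands which preserve a partition into pairs. For $r=1,2,3$ the formula for $h$ gives the Betti numbers
\[(1,1),\qquad(1,2,1),\qquad(1,2,2,4,6,3).\]
Weight $1$ contributes $S^2\vee S^3$ to $\cB(V)$, and weight $2$ contributes nothing. In weight $3$ the decomposable classes have dimensions $(1,2,2,2,1,0)$. So weight $3$ contributes two copies of $S^5$, five copies of $S^6$ and three copies of $S^7$.
\end{expl}

\subsection{Freeness fails integrally}

Theorem~\ref{thm:unordered} answers Kranhold's question positively over $\Q$. The following shows that rational coefficients cannot be replaced by integral ones.

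\begin{prop}\label{prop:notfree}
Let $k,d\ge2$ and $n\ge1$, and put $X=S^n\vee S^n$. Then $A=C^k(\R^d;X)$ is not equivalent to a free $E_d$-algebra.
\end{prop}
\begin{proof}
Let $\ell$ be a prime dividing $k$. Let $a,a'\in H_n(A;\mathbb F_\ell)$ be represented by one fixed cluster whose label runs through the first or the second sphere. These classes are linearly independent, as one sees by mapping $A$ to the infinite symmetric product of $X$ by adding the labels. The filtration by the number of clusters shows that $A$ is path-connected and has no reduced homology below degree $n$.

Suppose that $A$ is free on a based space $Z$. Then $Z$ has no reduced mod $\ell$ homology below degree $n$, and $H_n(Z;\mathbb F_\ell)\cong H_n(A;\mathbb F_\ell)$. By Cohen's calculation \cite[Ch.~III]{CLM}, the bracket of two linearly independent classes of $Z$ is non-zero. So $[a,a']\ne0$.

On the other hand, $[a,a']$ is, up to sign, the image of $y\times[S^n]\times[S^n]$ under $\tL_2\times X^2\to A$. Here $\tL_2=\tC_{2k}(\R^d)/(\frS_k\times\frS_k)$, and $y\in H_{d-1}(\tL_2;\Z)$ is the class in which the second cluster orbits the first. Ordering the points of both clusters lifts $y$ to $\tC_{2k}(\R^d)$.

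The group $H_{d-1}(\tC_{2k}(\R^d);\Z)$ has a basis dual to the Gauss maps to $S^{d-1}$, one for each pair of points. On the lift of $y$, the Gauss map has degree $0$ for two points of the same cluster. It has degree $1$ from a point of the first cluster to a point of the second. So the lift is the sum of $k^2$ basis elements, and these are permuted transitively by $\frS_k\times\frS_k$. Hence $y$ is divisible by $k^2$, and $[a,a']=0$ in mod $\ell$ homology. This is a contradiction.
\end{proof}

\begin{outl}
\begin{enumerate}
\item For $q\ge2$ we have determined the homotopy type of $\cB(V)$ only rationally. Proposition~\ref{prop:notfree} suggests that its mod $\ell$ homology carries non-trivial cup products when $\ell$ divides $k$; we have not computed it.
\item For anchored clusters of positive dimension, Theorem~\ref{thm:unordered} and the analogue of \eqref{eq:PBW} express the number of spheres in terms of the Betti numbers of the spaces $L_r$, when these are finite. We do not have a closed formula for those Betti numbers.
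\end{enumerate}
\end{outl}

\end{document}
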